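# Approximate LZW-compressed pattern matching in $\tilde O(nk^{5/2}+m)$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We want to locate the fragments of an LZW/LZ78-compressed text that are within edit distance $k$ of a pattern of length $m$. For a text of $n$ codewords, the best known running time is $\tilde O(nk^3+m)$. We give a randomized algorithm working in $\tilde O(nk^{5/2}+m)$ time, and prove that the exponent $5/2$ is optimal unless the Strong Exponential Time Hypothesis fails. Under the same hypothesis, the known $\tilde O(nk^2+m)$ bound for the Hamming distance is optimal too. Our main tool is a bound on how much a matrix of edit distances changes when an almost periodic pattern moves by one period.

## 1 Introduction

In pattern matching with errors we look for the fragments of a text within edit distance $k$ of a pattern of length $m$. In pattern matching with mismatches only substitutions are allowed. If the text is stored compressed, the running time should depend on the size $n$ of its representation. For LZW/LZ78 the following bounds are known for detecting an occurrence.

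1. Kärkkäinen, Navarro, and Ukkonen [10] achieved $O(nmk)$ time for errors. Bille, Fagerberg, and Gørtz [3] gave time–space trade-offs.
2. Gawrychowski and Straszak [8] achieved $O(n\sqrt m\,k^3)$ for errors and $O(n\sqrt m\,k^2)$ for mismatches.
3. Charalampopoulos, Kociumaka, and Wellnitz [4] achieved $\tilde O(nk^4+m)$ and $\tilde O(nk^2+m)$, respectively, for any grammar-compressed text. They later lowered the exponent for errors to $3.5$ [5], and Kociumaka [11] recently lowered it to $3$.

We determine the right exponent for both problems.

**Theorem 1.** *The ending positions of all $occ$ occurrences with at most $k$ errors in an LZW/LZ78-compressed text can be reported in $\tilde O(nk^{5/2}+m+occ)$ time, and one occurrence can be found in $\tilde O(nk^{5/2}+m)$ time. The answers and the time bounds hold with high probability.*

**Theorem 2.** *Assume SETH and let $\varepsilon>0$. For LZ78-compressed texts over integer alphabets, no algorithm detects an occurrence with $k$ errors in $O(nk^{5/2-\varepsilon})+m^{O(1)}$ time, or an occurrence with $k$ mismatches in $O(nk^{2-\varepsilon})+m^{O(1)}$ time.*

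The algorithms of [4, 5, 11] treat each boundary between codewords independently. We use the fact that all codewords are assembled from a library of total length $\tilde O(n)$, which can be preprocessed heavily. The hard part is then to carry distances across a boundary, where a periodic pattern may have $k^2$ relevant shifts with $k$ diagonals each. Unlike the algorithm of [8], ours is randomized and does not work in linear space.

Several ingredients are borrowed. The case analysis of the pattern comes from [4]. Banded distance matrices come from Tiskin [14] and from [5], and precomputing such matrices for a string against itself is in the spirit of [9]. Counting the nearby pairs of places where the text and the pattern break their periodicity goes back to [6, 4, 5]. The closest earlier statement to our Lemmas 11 and 17 is the planar variation theorem of [11]. For earlier reductions from orthogonal vectors to edit distance and to compressed matching, see [2, 1].

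Sections 2 and 3 collect the tools, and Section 4 reduces the problem to highly periodic patterns. Section 5 handles those, except for a class that we call dense. Sections 6 and 7 deal with dense patterns. Section 8 proves Theorem 2.

## 2 Preliminaries

The text is $z_1\cdots z_n$, where each codeword is a letter or an earlier codeword followed by a letter. The codewords form a trie, and the text has length at most $n^2$. We write $\mathrm{ed}(X,R^*)$ for the least edit distance between $X$ and a fragment of $R^\infty$. The letter $C$ denotes a sufficiently large constant, not always the same one.

**Fact 3 ([4]).** *After $\tilde O(n+m)$ preprocessing, the following holds for fragments $P,T$ of the input strings with $|P|=m$ and $|T|=O(m)$.*

- *(a) In $\tilde O(1)$ time we can access a letter, find the longest common prefix or suffix of two fragments, and find the exact occurrences of a fragment in one at most twice as long.*
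- *(b) The $k$-error occurrences of $P$ in $T$ can be computed, as arithmetic progressions, in $\tilde O(k^4)$ time.*
- *(c) They start in $O(k)$ intervals of length $k$, unless $\mathrm{ed}(P,R^*)<2k$ for a primitive $R$ with $|R|\le m/128k$. This part holds for arbitrary strings.*
- *(d) In $\tilde O(k^2)$ time we can find one of the following:*
  - *$2k$ disjoint breaks in $P$, each of length $\lfloor m/8k\rfloor$ and with period above $m/128k$;*
  - *disjoint regions $U$ of $P$ of total length at least $3m/8$, each with $|U|\ge m/8k$ and $\mathrm{ed}(U,Q_U^*)=\lceil 8k|U|/m\rceil$ for a primitive $Q_U$ with $|Q_U|\le m/128k$;*
  - *a primitive $Q$ with $|Q|\le m/128k$ and $\mathrm{ed}(P,Q^*)<8k$.*
- *(e) Let $d\ge2k$, $|T|\le 3m/2$, and $\mathrm{ed}(P,Q^*)\le d$ for a primitive $Q$ with $|Q|\le m/8d$. In $\tilde O(d^2)$ time we can trim $T$, losing no occurrence, so that $\mathrm{ed}(T,Q^*)\le3d$. If $\mathrm{ed}(P,Q^*)=d$, the occurrences start in $O(d)$ intervals of length $d$.*

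By (b), we may assume that $k$ exceeds any fixed constant. By (a), the Landau–Vishkin algorithm [12] finds the alignments of cost at most $d$ starting on $w$ consecutive diagonals in $\tilde O((d+1)(d+w))$ time.

**Lemma 4.** *There is a library of strings, called* words*, of total length $\tilde O(n)$, such that every fragment of a codeword is a concatenation of $\tilde O(1)$ words, computable in $\tilde O(1)$ time.*

*Proof.* Split the trie into heavy paths and take the dyadic fragments of their labels. ∎

**Tables.** In the alignment graph, a vertex $(x,y)$ lies in text column $x$, in pattern row $y$, and on diagonal $x-y$. For a rectangle $\Omega$, extend the grid to the whole plane and make all diagonal edges outside $\Omega$ free. Let $D_\Omega(i,o)$ be the distance from diagonal $i$ far before $\Omega$ to diagonal $o$ far after it.

We use the following standard properties [14, 5]. The matrix $D_\Omega$ is Monge, and its adjacent entries differ by at most $1$. If $\Omega$ is cut horizontally or vertically, then $D_\Omega$ is the min-plus product $\otimes$ of the matrices of the parts. For the strip between two columns, $D_\Omega$ gives the distances between their vertices.

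A *table* of $\Omega$ is a Monge matrix on $O(k)$ consecutive diagonals, with adjacent entries differing by at most $1$, that agrees with $D_\Omega$ when both are truncated at a threshold $\kappa=O(k)$. A path of cost below $\kappa$ moves by fewer than $\kappa$ diagonals. Hence a product of any number of tables is a table of the union, once $\kappa$ indices are dropped at both ends. We nest this only $O(1)$ times, so we take all widths and thresholds to be large enough multiples of $k$.

**Lemma 5.** *Tables can be stored with $\tilde O(1)$-time access to the entries so that:*

- *(a) a table is built in $\tilde O(k+\min(k^2,h))$ time, where $h$ is the number of cells of $\Omega$ within $O(k)$ of its diagonals;*
- *(b) two tables, submatrices of tables, or products of such are multiplied in $\tilde O(k)$ time;*
- *(c) a vector is multiplied by a $w\times w'$ submatrix in $\tilde O(w+w')$ time.*

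*Proof.* Part (a) follows [14, 5], and we recall the method. Inserting a separator before every letter turns the edit distance into half of the insertion–deletion distance. For the latter, the distances on neighbouring diagonals differ by $\pm1$. A matching cell keeps the two adjacent differences and a mismatching cell sorts them, so $\Omega$ acts as a comparator network.

Keep the comparators on $O(k)$ diagonals and run the network on distinct keys given in reverse order. The resulting permutation describes all sources at once. Two keys are exchanged at most once, and the next comparator for two adjacent keys is found by one longest common prefix query. A sweep therefore has $O(\min(k^2,h))$ events.

The matrices in (b) have $O(k)$ nonzero mixed second differences. Such Monge matrices of dimension $O(k)$ can be multiplied in $O(k\log k)$ time [7]. Part (c) is divide and conquer on the monotone optimal row. ∎

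For a vector $f$, let $\mathrm{var}(f)=\sum_i|f(i+1)-f(i)|$. For integer Monge matrices $M,M'$ of the same shape, consider the sets $\{o:M(i+1,o)-M(i,o)>\lambda\}$, for all rows $i$ and all $\lambda\in\mathbb Z+\frac12$, together with the analogous sets for columns. Let $\delta(M,M')$ be the number of these sets that differ between $M$ and $M'$.

**Lemma 6.** *We have $\mathrm{var}(f'\otimes M'-f\otimes M)\le\mathrm{var}(f'-f)+O(\delta(M,M'))$. For a $w\times w'$ matrix, a structure giving access to $f\otimes M$ can be built in $\tilde O(w+w')$ time. Given the changes, it can be updated to $f',M'$ in $\tilde O(1+\mathrm{var}(f'-f)+\delta(M,M'))$ time, returning the run-length encoded change of the product.*

*Proof.* Up to an additive constant, the change of $f$ consists of $\mathrm{var}(f'-f)$ steps that add $\pm1$ to all rows below some $i$. Replacing one row set adds $\pm1$ to the rows below $i$ on an interval of columns, and keeps the matrix Monge. After all these steps it remains to add the change of the first row to the product. Its variation is at most $\delta(M,M')$.

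The minimum over the rows below $i$, minus the minimum over the other rows, is monotone in the column. So a step of the first kind changes the product by $\pm1$ on a prefix or a suffix, and a step of the second kind changes it by $\pm1$ on an interval. This proves the inequality.

As in [13], keep a balanced tree on the rows. Each node stores the column where the optimum passes from one child to the other. Record the steps in a range-sum structure. A step invalidates only the nodes containing both $i$ and $i+1$. Binary searches repair them and find the changed interval of the product. Finally, sort and add up these intervals. ∎

## 3 Further preprocessing

We call work *shared* if it is done once for the whole text. Fix a pattern $P$, padded with sentinels. The table of a text fragment of length $\ell$ around a given diagonal depends on $\ell+O(k)$ letters of $P$, which we call its *context*. We say that $P$ is *$\ell$-repetitive* if the leftmost occurrences of all such contexts start in $O(k)$ intervals of length $O(\ell+k)$.

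**Lemma 7.** *If $P$ is $\ell$-repetitive, then all requests for tables of a fixed string of length $\ell$ take $\tilde O(1)$ time each, plus $\tilde O(\ell k^2)$ shared time.*

*Proof.* Find the leftmost occurrence of the context with a suffix array. Round its position to a multiple of $k$, and memoize a wider table for the rounded position. There are $O(\ell+k)$ such positions, each costing $\tilde O(k\min(k,\ell))$. ∎

We call such a string *catalogued*. The catalogued strings will have total length $\tilde O(n)$. For $\ell\ge k$ we may spend another $\tilde O(k^2)$ time on every stored table. Strings that cannot be catalogued are handled by the next lemma.

**Lemma 8.** *Let $X$ be a text fragment and $Y$ a fragment of $P$ with $\mathrm{ed}(X,Y)=O(k)$. Suppose that $O(k)$ contexts of $X$ are aligned with fragments of $Y$ at total cost $O(k)$. After $\tilde O(mk)$ shared time, the tables of $X$ for all these contexts can be computed in $\tilde O(k^{5/2})$ time.*

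*Proof.* In the graph of $P$ against itself, precompute tables for all products of two dyadic intervals that have more than $k$ cells within $O(k)$ of the main diagonal. This takes $\tilde O(mk)$ time. The table of any rectangle around that diagonal can then be assembled in $\tilde O(k)$ time.

Write $X$ as $O(k)$ factors, each a letter or a fragment of $Y$ displaced by $O(k)$. Do the same with the contexts, using $O(k)$ factors in total, and cut $Y$ at the ends of their factors. Only $O(k^{3/2})$ rows of $Y$ have more than $\sqrt k$ factor boundaries of $X$ within distance $O(k)$. Make each of them a separate stripe, whose table costs $\tilde O(k)$. Split the rest into $O(k)$ stripes, each meeting $O(\sqrt k)$ factors of $X$ near the diagonal. The table of such a stripe is a product of $O(\sqrt k)$ tables, each of a single column or of a rectangle of $P$ against itself.

Build a balanced tree of products over all stripes. Every factor of a context then needs $\tilde O(1)$ multiplications. ∎

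## 4 Reducing to highly periodic patterns

From now on $T$ is a text fragment of length $O(m)$, given as a concatenation of $c$ words.

**Lemma 9.** *Given $O(k)$ intervals of $O(k)$ diagonals, we can find the occurrences ending on them in $\tilde O(ck^{5/2})$ time with high probability. The shared time is $\tilde O(nk^2+mk)$.*

*Proof.* If $c\ge\sqrt k$, run Landau–Vishkin on each interval. Otherwise split the candidates into $O(1)$ classes, so that within a class the central diagonals $a_i$ differ by more than $Ck$ and by at most $m/4$.

Process the words from the longest to the shortest, computing a table for every surviving candidate. Discard a candidate once the minima of its tables sum to more than $k$. Thus each survivor has alignments of all processed words, of total cost at most $k$, running within $O(k)$ of $a_i$. At the end, Lemma 5(c) finishes each survivor in $\tilde O(ck)$ time.

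Let the current word be $X=T[x..x+\ell)$. Call a place *spoiled* if it is within $O(\ell+k)$ of a word boundary or of an end of $P$. Away from spoiled places, the alignments of a survivor map fragments of length $\ell+O(k)$ between $P$ and $T$.

*Case 1: two survivors are within $C(\ell+k)$ of each other.* Map a context to $T$ by one of them and back by the other. This gives an earlier copy of the context, unless we meet one of $O(k)$ edits or spoiled neighbourhoods. So $P$ is $\ell$-repetitive, and we catalogue $X$.

*Case 2: all survivors are further apart.* Put $y_i=x-a_i$. Contexts outside $P$ are trivial, and the $O(1)$ contexts containing an end of $P$ are handled by Lemma 5(a). Among the others, choose $h$ with the least $y_h$ if all $y_i\le3m/4$, and with the greatest $y_h$ otherwise. Then $y_i+y_j-y_h\in[0,m]$ for all $i,j$. Map the $i$-th context alternately to $T$ and to $P$, using the alignments named above the arrows:
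$$y_i\ \xrightarrow{\,h\,}\ y_i+a_h\ \xrightarrow{\,j\,}\ y_i+y_j-y_h\ \xrightarrow{\,i\,}\ y_j+a_h\ \xrightarrow{\,h\,}\ y_j .$$
The image lies in $Y_j$, the $j$-th context widened by $O(k)$.

For fixed $j$, each of the first two steps uses disjoint parts of one alignment as $i$ varies. For fixed $i$, the same holds for the last two steps as $j$ varies. Hence, for a random $j$, an expected $O(c)$ contexts meet a spoiled place, and the others are aligned into $Y_j$ at expected total cost at most $4k$.

Let $d_i$ be the least cost of aligning context $i$ into $Y_j$. As $c<\sqrt k$, we have $\sum_i\min(d_i,\sqrt k)=O(k)$ with probability at least $1/2$. Test this by Landau–Vishkin in $\tilde O(k^{5/2})$ time, and resample $j$ until it holds. Apply Lemma 5(a) to the $O(\sqrt k)$ contexts with $d_i>\sqrt k$. For the others, either $\mathrm{ed}(X,Y_j)=O(k)$ and Lemma 8 applies, or all of them can be discarded. ∎

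Sections 5–7 prove the following theorem.

**Theorem 10.** *Let $Q$ be primitive, $|Q|\le m/8k$, $\mathrm{ed}(P,Q^*)\le k$, and $\mathrm{ed}(T,Q^*)\le3k$. With high probability, the occurrences with at most $k/2$ errors can be reported in $\tilde O(ck^{5/2})$ time plus $\tilde O(1)$ per occurrence. The shared time is $\tilde O(nk^{5/2}+mk)$.*

*Proof of Theorem 1.* The occurrences inside single codewords take $O(nk^2+m+occ)$ time [8]. If $m\le128k$, run Landau–Vishkin around each boundary. Otherwise consider the windows of length $3m/2$ that start at multiples of $m/4$ and contain a boundary. There are $O(\min(n,n^2/m))$ of them, with $\tilde O(n)$ words in total. If $m>nk^{3/2}$, then Fact 3(b) is fast enough. So assume $mk\le nk^{5/2}$ and apply Fact 3(d).

If we get $Q$, use Fact 3(e) and Theorem 10 with parameter $8k$.

If we get breaks, pick one at random. A fixed occurrence matches it exactly with probability at least $1/2$. The break has $O(k)$ exact occurrences in a window, and they give the intervals for Lemma 9.

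If we get regions, pick $U$ with probability proportional to its length and let $d=\lceil8k|U|/m\rceil$. The regions on which a fixed occurrence makes more than $4k|U|/m$ errors have total length at most $m/4$. So with probability at least $1/3$ it makes at most $d/2$ errors on $U$. Cover the window by $O(k/d)$ subwindows of length $3|U|/2$. Find these occurrences of $U$ by Fact 3(e) and Theorem 10, in $\tilde O((c+k/d)d^{5/2})$ time. By Fact 3(e) they lie in $O(k)$ intervals of length $O(d)$, so Lemma 9 applies.

Repeat with logarithmically many breaks or regions, the same ones for all windows. To find one occurrence, stop at the first report. ∎

## 5 Basic algorithm for highly periodic patterns

Let $K=Ck$, and let $q$ be the least multiple of $|Q|$ that is at least $CK$. We measure lengths in *periods* of $q$ letters. Fix optimal alignments of $P$ and $T$ with fragments of $Q^\infty$. Their edits, and the ends of both strings, are called *defects*.

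An occurrence composed with these two alignments has at most $4.5k$ edits, so it matches some copy of $Q$ exactly. Hence all occurrences run within $O(k)$ of one residue class of diagonals modulo $|Q|$. After trying $O(1)$ values of $a_0$ within $O(K)$ of that class, we only need the occurrences ending within $K/2$ of a diagonal $a_j=a_0+jq$.

We call $j$ a *shift*, and the diagonals within $K$ of $a_j$ its *band*. At shift $j$, a defect $y$ of $P$ is located at column $y+a_j$. So all defects of $P$ advance by one period per shift. We assume $m>Ckq$, as otherwise Lemma 9 applies, and $c\le k^{3/2}$, as otherwise Fact 3(b) does.

Let $F(x,i)$ be the least edit distance between $P[0..x-i)$ and a suffix of $T[0..x)$. It is $0$ above the first row, and we extend it as a constant along each diagonal below the last row. Put
$$G_j(x,i)=\min\{F(x,a_j+i),\,K-|i|\}\qquad(|i|\le K).$$
A shortest path to a vertex whose value is below the *cap* $K-|i|$ stays in the band and below the cap. So $G_j$ is carried from column to column by multiplying by a table and applying the cap. We want $G_j(|T|,\cdot)$.

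A fragment is *quiet* at a shift if its context has no defect. We have three sources of tables.

- **(T1)** $P$ is $\ell$-repetitive for $\ell=\Omega(q)$, because a context far from all defects also occurs $q$ letters earlier.
- **(T2)** One *generic* table of a fragment against $Q^\infty$ serves all shifts at which it is quiet and faces $P$.
- **(T3)** For a fragment of length $O(q)$, Lemma 8 gives the tables for all shifts in $\tilde O(k^{5/2})$ time. Indeed, each defect lies in $O(1)$ contexts, and $Y$ can be taken from a defect-free part of $P$. The $O(1)$ contexts containing an end of $P$ are handled directly.

We will evaluate $G_j$ only at chosen columns, called *cuts*, and at chosen vertices of a cut, called *portals*. Two conventions deal with the ends of $P$.

- At a cut where the band is well above the first row, all values are zero. We use a single portal, whose row in the next table consists of the column minima.
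- At the first cut where the band is below the last row, or at the end of $T$, we report the occurrences and drop the shift. Either all diagonals will be portals there, or the preceding table will be catalogued. In the latter case we split the band according to the optimal entry portal, and use range-minimum structures stored with the rows. This costs $\tilde O(1)$ per entry portal and per occurrence.

### Comparing consecutive shifts

An alignment of a string with a power of a primitive $R$ cuts the string into *tiles*, the images of the copies of $R$. Empty tiles are merged with a neighbour. The *weight* of a tile is its number of edits, and its *exponent* is its number of copies. A tile of weight $0$ equals $R$ and is called *plain*.

For two tiled strings, a *knot* is a vertex whose coordinates are both tile boundaries. The knots of a path split it into *excursions*. By primitivity, a long run of matches in plain tiles contains a knot. So an excursion of cost $\gamma$, meeting weight $u$ in the text and weight $v$ in the pattern, has length
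$$O\big(|R|(\gamma+u+v+1)\big).\tag{1}$$

Fix a column $x$. Count $x$ as a defect of $T$, and give multiplicity $k$ to it and to the ends of both strings. Summing over the defects $x'$ of $T$ and $y'$ of $P$, define
$$N_j(x)=\sum_{x',y'}\frac1{1+|x'-y'-a_j|/q}.$$
Then $\sum_jN_j(x)=\tilde O(k^2)$.

**Lemma 11.** $|G_{j+1}(x,i)-G_j(x,i)|=O(N_j(x))$.

*Proof.* Write $N=N_j(x)$, which is $\Theta(N_{j\pm1}(x))$. If an end of $P$ is within $Ck$ periods of $x$ or of an end of $T$, then $N=\Omega(k)$ and there is nothing to prove. If $x$ precedes the start of $P$, both values are zero. Otherwise take a path of cost at most $K$ attaining $F(x,a_j+i)$. We show that the values at shifts $j\pm1$ exceed its cost by $O(N)$.

Tile both strings with respect to $Q$. For each excursion between two knots, we align both of its sides with powers of $Q$.

- If $uv=0$, one side is a power of $Q$, and the excursion aligns the other side with it.
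- Otherwise, if $\gamma\ge u+v$, use the tilings. This costs at most $\gamma$, and the two powers differ in length by at most $2\gamma$.
- Otherwise replace the lighter side by its power of $Q$, losing $2\min(u,v)$. By (1), the $uv$ pairs of defects in this excursion contribute $\Omega(uv/(u+v))$ to $N$, which pays for the loss.

The first and last excursions span $O(k)$ periods. In the first, replace the text side by its image $V$ in $Q^\infty$. In the last, replace one side by its image $V'$: the pattern side if the path ends in column $x$, and the text side if it ends in the last row. Every defect removed in this way contributes $\Omega(1)$ to $N$, because of the multiplicities.

Now the prefix of $P$ is aligned with $VQ^eV'$, and the text from the first knot onwards is aligned with $Q^{e'}V'$. Here $|e-e'|\,|Q|=O(k)$, and the total cost has grown by $O(N)$.

Changing the shift moves the end of the side that was replaced last by $q$ letters. Dropping $q$ final letters from two strings does not increase their distance. Appending $q$ letters costs $O(N)$, for the nearby defects. Either way, both periodic strings remain suffixes of $\cdots QQV'$. Make them equal by moving the start of the text fragment by $O(k)$ periods. This pays only for text defects near the start of $P$, which is again $O(N)$. Finally compose the two alignments. ∎

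Consequently, in $\tilde O(k^2)$ time we can find a set $J(x)$ of $\tilde O(k^2)$ shifts such that $G_j(x,\cdot)=G_{j-1}(x,\cdot)$ for $j\notin J(x)$. Indeed, $N_j(x)=\Omega(1)$ implies that, for some $h$, there are $\Omega(2^h/\log m)$ pairs within $2^h$ periods of $a_j$. For each $h$ there are $\tilde O(k^2)$ such shifts, found by sorting the pairs. We also put in $J(x)$ the first shift and all shifts with a defect of $P$ within $Ck$ periods of $x$.

### Cuts with few portals

We call $P$ *dense* if there are a primitive $R$ of length $r$ and an integer $s\ge0$ such that $r\max(s,1)\le\sqrt k/C$ and some length-$q$ fragment of $Q^\infty$ is within $s$ edits of a power of $R$. Otherwise $P$ is *sparse*. Section 6 explains how to test this.

**Lemma 12.** *Let $1\le\sigma\le\sqrt k$, and let $Z$ be a fragment of $T$ of $L=CK/\sigma$ periods. We can draw a cut in $Z$, by a rule depending only on $Z$ and $Q$, such that whenever $Z$ is quiet:*

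- *the band has $O(\sigma\sqrt k)$ portals if $P$ is sparse, and $O(k/r)$ portals if $P$ is dense;*
- *a path in the band that makes $e$ edits within $Z$ misses the portals with probability at most $e/4K$.*

*The time is $\tilde O(|Z|\sqrt k)$ in the sparse case and $\tilde O(1)$ in the dense case.*

*Proof.* We avoid the first and last four periods of $Z$. In the dense case, draw a start of $R^2$ in $Z$, and let the portals be the starts of $R^2$ in $P$. There are at least $Lq/2r$ choices, and an edit affects $O(1)$ of them.

In the sparse case, the portals of a column $x$ are the rows at which $T[x..x+3q)$ occurs with at most $\sigma$ errors and $T[x..x+\lfloor q/\sigma\rfloor)$ occurs exactly. They are computed on one period of $Q^\infty$ in $\tilde O(q\sigma)$ time. A path with $e$ edits misses them for $O(eq/\sigma)$ columns. So it suffices to show that half of the columns have $O(\sigma\sqrt k)$ portals in every band, and to draw among those by rejection.

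For most $x$, the next three periods have at most $\sigma$ defects. If all these $x$ have $O(\sigma^2)$ portals, we are done. Otherwise Fact 3(c) gives a primitive $R$ of length $r\le3q/128\sigma$, and a fragment of $Q^\infty$ of length at least $3q-\sigma$ within $3\sigma$ edits of a fragment of $R^\infty$. At some two positions $q$ apart, the next $r$ letters are matched exactly. By primitivity, the period between them is within $3\sigma$ edits of a power of a rotation of $R$. As $P$ is sparse, $r=\Omega(\sqrt k/\sigma)$.

For all but $2r(3\sigma L+O(k))\le Lq/4$ columns, $T[x..x+2r)$ is a fragment of $R^\infty$. Its exact occurrences are at least $r$ apart, which leaves $O(\sigma\sqrt k)$ portals. ∎

**Lemma 13.** *Let $Z$ be a fragment of $T$ made of $c'$ words, and let $J$ be a set of shifts. For each $j\in J$ we are given values at some portals on the left end of $Z$. With high probability, we can carry them to given portals on the right end in $\tilde O(c'k^{5/2}+c'|J|w)$ time plus $\tilde O(1)$ per given portal. Here $w=\sqrt k$ for sparse $P$ and $w=k/r$ for dense $P$.*

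*Proof.* For every library word and every power of two $\sigma\le\sqrt k$, draw cuts in its first and in its last $CK/\sigma$ periods, if it is long enough. Catalogue the $\tilde O(1)$ fragments of length at least $q$ delimited by these cuts and the ends of the word. This work is shared, and is done when the word is first needed.

At a given shift, cut every word that is not quiet twice. At each of its ends, use the least $\sigma$ whose range is quiet. If there is none, cut at the end itself and use all diagonals. The part between the two cuts is catalogued, or is a short word covered by (T3).

The remaining parts of $Z$ are quiet. Over all shifts there are $\tilde O(c'^2)$ different ones. A balanced tree of generic tables gives each in $\tilde O(k)$ time, which is affordable as $c'=\tilde O(k^{3/2})$. Now apply Lemma 5(c) from cut to cut.

Fix an end of a word. All diagonals are used there for $O(k^{3/2})$ shifts. A value $\sigma>1$ is used only when a defect is within $O(k/\sigma)$ periods, that is, for $O(k^2/\sigma)$ shifts. In the sparse case each of these groups has $O(k^{5/2})$ portals in total. In all other situations there are $O(w)$ portals.

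The ranges used at one shift are disjoint, so a fixed shortest path of cost at most $K$ visits a portal of every cut with probability at least $3/4$. No value is ever underestimated. Take the minimum over logarithmically many repetitions. ∎

Applying Lemma 13 to $T$ and $J(|T|)$ proves Theorem 10 for sparse patterns. Every other shift repeats the answers of its predecessor.

## 6 Structure of dense patterns

Let $P$ be dense and put $\Lambda=8r^2$. A column $x$ is *good* if $T[x-\Lambda..x+\Lambda)$ is a power of $R$. Good positions of other strings are defined likewise.

**Lemma 14.** *Suppose that a shortest path crosses the strip of radius $\Lambda$ around a good column $x$, and meets only plain tiles of the other string there. Then some shortest path between the same diagonals visits a tile boundary in column $x$. If the path makes fewer than $\Lambda/2$ horizontal steps in the strip, it needs to be changed only there.*

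*Proof.* Call the diagonals on which the copies of $R$ agree *lanes*. Between two lanes a path pays for every $r$ columns, whereas a detour along a lane costs at most $2r$. So the path visits a lane at a vertex $A$ in the first quarter of the strip, and at a vertex $A'$ in the last quarter.

If vertical steps lead from the first lane to the second, or the lanes coincide, follow the first lane to the column of $A'$ and go down. Otherwise follow it to the next knot, go horizontally to the second lane, and follow that one. Both routes are optimal and cross column $x$ at a knot.

The second route may reach the diagonal of $A'$ after $A'$. This is harmless, as the distance to the target does not increase along a diagonal. It cannot happen if $A$ and $A'$ are at least $r$ rows apart. ∎

Most blocks of length $2\lceil\sqrt k\rceil$ in a period of $Q^\infty$ have a rotation of $R$ as their period, which identifies $R$. Every period contains a good position. By Lemma 14, the least possible $s$ is attained by a period starting at such a position, so Landau–Vishkin computes it. This also tests density. From now on $s$ is least possible. By the same lemma, $L$ periods of $Q^\infty$ are at distance at least $(L-3)s$ from every fragment of $R^\infty$.

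Tile $Q^\infty$ periodically with respect to $R$, with weight $s$ per period, and carry this tiling over to $P$ through the fixed alignment. A column is *calm* at a shift if no defect of $P$ is within $C$ periods of it.

### Tilted costs

Let $X$ (columns) and $Y$ (rows) be tiled with respect to $R$, with total weight $E$. Fix $\lambda\in\mathbb Z+\frac12$ with $|\lambda|<r$. Put $\theta=\lambda/r$ and $\epsilon=1-|\theta|\ge1/2r$. The *tilted cost* of a path is its cost minus $\theta\cdot(\text{rows}-\text{columns})$. Every edit has tilted cost between $\epsilon$ and $2$.

The function $e\mapsto\mathrm{ed}(X[0..x),R^e)$ is convex. To see this, offset optimal paths for $e-1$ and $e+1$ by one copy of $R$ so that they cross, and exchange their tails. After tilting, its increments lie in $\mathbb Z+\frac12$. So the tilted function has a unique minimizer $\varphi_X(x)$, with value $\omega_X(x)$, and grows by at least $1/2$ per step away from it. Hence any alignment of $X[x..x')$ with $R^e$ has tilted cost at least
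$$\omega_X(x')-\omega_X(x)+\tfrac12\,|\varphi_X(x')-\varphi_X(x)-e|.\tag{2}$$

Define $\varphi_Y,\omega_Y$ in the same way, with $R^e$ in the columns. The *level* of a knot $(x,y)$ is $\varphi_Y(y)-\varphi_X(x)$. The *excess* of a path between two knots is its tilted cost minus the increases of $\omega_X$ and $\omega_Y$.

**Lemma 15.** *Let $I$ be an interval of diagonals. Let $\Pi$ be the sum of the products of weights over all pairs of a tile of $X$ and a tile of $Y$ that meet within $CEr^2$ diagonals of $I$. All but $O(\Pi/\epsilon)$ levels $\psi$ have the following property. Every path in $I$ between two knots, one of them at level $\psi$, has nonnegative excess, and the excess is positive if the two levels differ.*

*Proof.* Consider an excursion with cost $\gamma$ and weights $u,v$. If $uv=0$, one side is a power of $R$. Applying (2) to both sides shows that the excess is at least $\Delta/2$, where $\Delta$ is the absolute change of level.

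If $uv>0$, let $V$ be the sum, over the tiles of both sides, of $|\text{increase of }\varphi-\text{exponent}|$. By (2) applied to each tile, $\omega_X+\omega_Y$ increases by at most $2(u+v)-V/2$. The level changes by at most $\Delta:=V+(\gamma+u+v)/r$. So the excess is at least
$$\epsilon\gamma-2(u+v)+V/2\ \ge\ \Delta/4+\epsilon\gamma/2-3(u+v).$$
Call such an excursion *cheap* if $\epsilon\gamma\le6(u+v)$, and let $g$ be the sum of $u+v$ over the cheap excursions. The excess of the whole path is at least $\sum\Delta/4-3g$.

Suppose the path violates the property. Then $g>0$ and $\sum\Delta\le12g$. By (1), a cheap excursion has length $O(r(u+v)/\epsilon)=O(Er^2)$. So its pairs of tiles are counted in $\Pi$, and their corners have levels within $O(g/\epsilon)$ of $\psi$. These pairs have total weight $\sum uv\ge g/2$.

Thus every exceptional level lies in an interval whose length is $O(1/\epsilon)$ times the weight of the pairs in it. A minimal cover by such intervals covers each level at most twice, and so has size $O(\Pi/\epsilon)$. ∎

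We also need paths of small excess. Fix an alignment of the whole $Y$ with a power of $R$ of least tilted cost. An excursion of weight $v$ has tilted cost at most $2v$, so there are $O(E/\epsilon)$ edits. By (1), all but $O(E/\epsilon)$ tiles of $Y$ and copies of $R$ are matched exactly to each other. Call these tiles *firm*. At their ends the alignment attains $\varphi_Y$ and $\omega_Y$. By Lemma 14, an optimal alignment of a prefix of $X$ can likewise be chosen to attain $\varphi_X$ and $\omega_X$ at an earlier good column.

Composing the two alignments gives the following. *Two knots of equal level, lying in well-separated good columns (or column $0$) and at ends of firm tiles, are joined by a path with nonpositive excess and $O(E/\epsilon)$ edits.*

### Two consequences

Let $s\ge1$, and let $x_0<\dots<x_h$ be good columns with gaps between $2q/3$ and $3q$, facing the interior of $P$. Call the gaps *spans*. Let $M_j$ be the matrix of distances from $x_0$ to $x_h$, over the paths that at every $x_i$ visit a tile boundary of $P$ in the band of shift $j$. For a span, let $t$ and $p$ be the numbers of defects of $T$ and of $P$ within $C$ periods of it.

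**Lemma 16.** *If $x_0$ and $x_h$ are calm at shift $j$ and $\sum_{\rm spans}(s+t+p)\le k/r^2$, then*
$$\delta(M_j,M_{j+1})=\tilde O\Big(r\sum_{\rm spans}(s+t)(s+p)\Big).$$

*Proof.* Denote the last sum by $S$. By Lemma 14, each span has a tiling of weight $O(s+t)$. Let $X$ be the union of the spans, and let $Y$ be its context widened by a few periods. Then $Er^2=O(k)$, and all relevant paths stay within $O(K)$ of the band. So Lemma 15 applies with $\Pi+E=O(S)$.

Fix $\lambda$. Call a level $\psi$ *usable* if $\psi$ and $\psi+1$ have the property from Lemma 15, and at every $x_i$ they are the two ends of a firm tile in the band. All but $O(S/\epsilon)$ tiles of the band at $x_0$ begin at a usable level, and similarly at $x_h$. Indeed, a level drifts by $O(E/\epsilon)$ diagonals, which matters only near the edges of the band. Moreover, each copy of $R$ that is not matched to a firm tile is near the band at $O(1)$ of the columns $x_i$.

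Let a usable level have row $y$ at $x_0$ and row $o$ at $x_h$. Let $\rho$ be the cost corresponding to excess zero between them. Then $M=M_j$ satisfies
$$M(y,o)\le\rho,\quad M(y+r,o+r)\le\rho,\quad M(y+r,o)>\rho-\lambda,\quad M(y,o+r)>\rho+\lambda.\tag{3}$$
So the monotone function $M(y+r,\cdot)-M(y,\cdot)$ passes $-\lambda$ exactly between $o$ and $o+r$. Likewise, $M(\cdot,o+r)-M(\cdot,o)$ passes $\lambda$ exactly between $y$ and $y+r$.

At shift $j+1$ the same matrix indices are the rows $y-q$ and $o-q$. Both end columns are calm, so Lemma 14 lets us split optimal alignments of $Y$ at good positions one period apart. This shows that $\varphi_Y(y)-\varphi_Y(y-q)$ and $\varphi_Y(o)-\varphi_Y(o-q)$ both equal the optimal exponent of one such period. So $y-q$ and $o-q$ again have a common level. If it is usable at shift $j+1$, then the two sets determined by (3) are the same in $M_j$ and $M_{j+1}$.

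Plain tiles therefore contribute $\sum_\lambda O(S/\epsilon)=O(Sr\log 2r)$ to $\delta$. Any other tile contributes at most twice its length, and these lengths sum to $O(Er)$. ∎

**Lemma 17.** *Let $s=0$ and let $x$ be a good column. Consider the shifts at which $x$ is calm and faces $P$. The values of $G_j(x,\cdot)$ below the cap change between consecutive tile boundaries $O(k^2)$ times in total over these shifts.*

*Proof.* For $O(k)$ shifts, a defect of $T$ is within $C$ periods of the start of $P$. They contribute $O(k^2)$, so consider the others.

Let $X=T[0..x)$ and $Y=R^h\#^rP$, where $h$ is very large and $\#$ is a new letter. Both have tilings of weight $O(k)$. Let $M(y,o)=\mathrm{ed}(X,Y[y..o))$, and let $F'(o)=\min_yM(y,o)$ over the tile boundaries $y$ in $R^h$.

Fix a shift, and a good column $x_0$ about two periods before the start of $P$. Below the cap we have $F'=F+r+\min_e\mathrm{ed}(T[0..x_0),R^e)$. For one inequality, an optimal path visits a knot at $x_0$ by Lemma 14 and pays at least $r$ for $\#^r$. For the other, a suitable lane from $x_0$ reaches any nearby starting column at cost exactly $r$. So it suffices to count the changes of $F'$.

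Apply Lemma 15 with $\lambda=1/2$ and all diagonals, so that $\Pi/\epsilon=O(k^2)$. For all but $O(k^2)$ boundaries $o$ we get (3) for some $y$. For $y'\le y$, nonnegative excess gives $M(y',o)\ge\rho\ge M(y+r,o+r)$. For $y'>y$, the Monge property and (3) give $M(y',o+r)-M(y',o)<1/2$. Hence $F'(o+r)\le F'(o)$. Taking $\lambda=-1/2$ gives the opposite inequality in the same way. ∎

## 7 Faster algorithm for dense patterns

### The case $s=0$

In each word, take the first and the last good column whose strips lie in the word. If they are at least $q$ apart, make them cuts and catalogue the segment between them. The rest of $T$ has length $O(cq+k\Lambda)$, and any $Ck\Lambda$ consecutive columns include a good one. So further good columns split the rest into $O(c)$ *joints* of $O(r^2)$ periods each.

We process the segments and joints from left to right, for all $j\in J(|T|)$. At a calm cut the portals are the tile boundaries, which loses nothing by Lemma 14. We keep the values below the cap in run-length form. By Lemma 17 there are $\tilde O(k^2)$ runs per cut. For the $O(k)$ shifts at which a cut is not calm, we use all diagonals.

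A joint has a defect of $P$ within $C$ periods at $O(kr^2)$ shifts. Lemma 13 handles them in $\tilde O(k^{5/2}+kr^2\cdot k/r)=\tilde O(k^{5/2})$ time per word. A catalogued segment with an end that is not calm is handled by Lemma 5(c).

In the remaining cases both ends are calm, and the table is catalogued or generic. With each such table we store, in $\tilde O(k^2)$ time, the run-length encoded column minima of every dyadic interval of entry portals. An input with $h$ runs selects $\tilde O(h)$ such merged rows, which again form a Monge matrix. Binary searches give its lower envelope in $\tilde O(h)$ time. We then read the output runs from the centre of the band outwards until the cap is reached, or report the occurrences by range minima. The time is $\tilde O(1)$ per run or occurrence. This proves Theorem 10 for $s=0$.

### The case $s\ge1$

Let $H=\lceil Ck/s\rceil$. A row is *hot* if it lies in a run of tiles of $P$ with some weight $v\ge1$ and length at most $Crv$. Suppose no defect of $P$ is within $C\sqrt k$ periods of a column. Then every such run meeting the band there is shorter than a period, so the band has $O(sr)$ hot rows.

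**Lemma 18.** *In a fragment $Z$ of $H$ periods we can draw a column, by a rule depending only on $Z$ and $R$, such that any path of cost at most $K$ crosses it at a hot row, or outside $P$, with probability at least $1/2$. This takes $\tilde O(k^2)$ time.*

*Proof.* Tile $Z$ by an optimal alignment with a fragment of $R^\infty$. The total weight is at least $(H-3)s-O(k)\ge Ck/2$. Draw a tile with probability proportional to its weight and take its first column.

By optimality of the tiling, an excursion between two knots has $\gamma\ge u-v$. If $\gamma<u/2$, then $v>u/2$, and by (1) all its rows are hot. The other excursions have total text weight at most $2K$. By (1), the two incomplete excursions at the ends span $O(r)$ periods and so have weight $O(k)$. Neither bound depends on the constant in $H$. ∎

A *station* consists of logarithmically many such cuts in one range. Their portals are the hot rows, or all diagonals at the $O(k^{3/2})$ shifts with a defect of $P$ within $C\sqrt k$ periods. Fix one shortest path to every vertex below the cap. With high probability, each of them visits a portal of every earlier station.

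Every library word of at least $3H$ periods gets a station at both ends, and the fragments between their cuts are catalogued. We add $O(c)$ further stations so that all other gaps have $O(H)$ periods, and treat both ends of $T$ as stations.

From left to right, we compute $G_j$ exactly at the portals of every cut $x$, for $j\in J(x)\cup J(|T|)$. This determines these values for all $j$. For a catalogued fragment, Lemma 5(c) takes $\tilde O(k^2\cdot sr+k^{3/2}\cdot k)=\tilde O(k^{5/2})$ time. Any other fragment between cuts of consecutive stations is called a *zone*. The zones have $\tilde O(c)$ words in total, so the next lemma completes the proof of Theorem 10.

**Lemma 19.** *With high probability, the values $G_j$ can be carried across a zone of $c'$ words, for all required shifts, in $\tilde O(c'k^{5/2})$ time.*

*Proof.* Let $B=\lfloor\sqrt k/sr\rfloor$. We describe one of logarithmically many independent repetitions.

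*Blocks.* In every library word of length at least $3q$, mark consecutive cells of length $q$, leaving between $q$ and $2q$ letters at each end. Split the rest of the zone into $O(c')$ cells of length between $q$ and $2q$. In the middle third of each cell draw a random good column, or any column if none is good. Call it a *post*.

The posts delimit spans. The spans between the posts of one library word are grouped, $B$ at a time, into *blocks*. Each of the $O(c')$ other spans is a block by itself. There are $O(r\sqrt k+c')$ blocks. In the notation of Lemma 16,
$$\sum_{\rm spans}(s+t)=O(k),\qquad\text{and}\qquad\sum_{\rm shifts}p=O(k)\ \text{ for every span.}\tag{4}$$

Single-span blocks get their tables from (T3). The spans inside words are catalogued. A block of length $\ell$ inside a word has $O(k\ell)$ different contexts, even when they are widened by $O(q)$ and annotated with tile boundaries. For each of them we memoize the matrix $M_j$ of Lemma 16 and the list of changes leading to $M_{j+1}$. This takes $\tilde O(Bk)$ time per context by Lemma 5(b), so the shared time is $\tilde O(\ell k^{5/2})$.

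*Epochs.* Group the shifts into *epochs* of $B$ consecutive ones. A block is *active* in an epoch if a defect of $P$ comes within $C$ periods of it. Every block is active in $O(k)$ epochs. The *load* of an epoch is the sum of $s+t+p$ over the spans of the active blocks, where $p$ now counts the defects that come near during the epoch. By (4), the loads sum to $O(k^2)$.

An epoch is *heavy* if any of the following holds:

- its load exceeds $B^2s$;
- a defect of $P$ comes within $C\sqrt k$ periods of an end of the zone;
- an end of $P$ enters the zone.

Heavy epochs contain $O(k^2/Bs+k^{3/2})=O(k^{3/2}r)$ shifts, and Lemma 13 handles them. If an epoch is not heavy and has no active block, the zone is quiet. Its generic table then handles each required shift in $\tilde O(sr)$ time. The remaining epochs are *light*. Their load is at most $B^2s\le k/r^2$, so all posts of active blocks are good, and there are $O(B+c')$ active blocks.

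*The chain.* In a light epoch we represent the zone by a chain of matrices. It has the matrices $M_j$ of the active blocks, and generic tables for the quiet gaps between them.

To limit the number of different gaps, divide the zone in advance into $O(\sqrt k)$ ranges and draw a cut in each by Lemma 12 with $\sigma=\sqrt k$. A gap containing a whole range is split at the cut of the first one. Now every gap ends at such a cut or has $O(\sqrt k)$ periods. So there are $O((r\sqrt k+c')\sqrt k)$ different gaps. Each table is obtained in $\tilde O(k)$ time from a balanced tree of generic tables. The leaves of this tree are catalogued, except for $O(\sqrt k+c')$ that are built directly.

The chain has $O(B+c')$ matrices of dimension $O(k/r)$. We keep the structure of Lemma 6 for each of them. It is rebuilt at the start of the epoch and whenever one of its ends is not calm. Otherwise it is updated with the memoized changes and with the change of the preceding product. After a rebuild with a calm right end, that change is found by direct comparison. The cap is applied only to the final output.

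*Correctness.* Fix a shortest path of cost at most $K$. It visits portals of all additional cuts with probability at least $3/4$.

Call a good column of an active block *unsafe* if, in its strip, the path meets a tile of $P$ that is not plain or makes at least $\Lambda/2$ horizontal steps. There are $O((B^2s\Lambda+K)/r)=O(K/r)$ unsafe columns. Each post is uniform among at least $q/4r$ columns, and $q\ge CK$. So no post of an active block is unsafe with probability at least $3/4$. In that case Lemma 14 reroutes the path through a portal at every post, with changes confined to disjoint strips. Hence each output is correct with probability at least $1/2$, and it is never too small.

*Running time.* There are $O(k(r\sqrt k+c'))$ rebuilds, each costing $\tilde O(k/r)$. There are $O(k^2/s)$ light shifts, each with overhead $\tilde O(B+c'+sr)$.

Every span is active at $O(kB)$ shifts. By Lemma 16 and (4), the changes of the block matrices cost $\tilde O(r\cdot k\cdot skB)=\tilde O(k^{5/2})$ in total.

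It remains to bound the changes of the vectors passed along the chain. At the left end of the zone there are $O(sr)$ portals. By Lemma 11, the variations of the changes there sum to $\tilde O(k^2sr)$ over all shifts.

For the analysis, regroup the spans of the active blocks into stretches between consecutive calm posts. A single span with calm ends does not change, and neither does a quiet gap. In every other stretch each span has $p\ge1$, so $s+p\le2sp$. By Lemma 16 and (4), these stretches have total $\delta$ at most
$$\tilde O\Big(rs\sum_{\rm spans}(s+t)\sum_{\rm shifts}p\Big)=\tilde O(k^2sr).$$
By Lemma 6, the largest variation of a change at a calm cut of the chain, summed over the shifts, is therefore $\tilde O(k^2sr)$. Passing the changes through $O(B+c')$ matrices takes $\tilde O(c'k^{5/2})$ time. ∎

## 8 Lower bounds

Under SETH, for a fixed number of sets of $D$-dimensional Boolean vectors with polynomially related sizes, one cannot decide polynomially faster than the product of the sizes whether some choice of one vector per set has coordinatewise product zero. This remains true if $D^{O(1)}$ factors are allowed. It is the standard reduction of [15].

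*Proof of Theorem 2.* We start with errors. Let $s$ be large. Take a set $A$, a set of $s^2$ vectors $e$, vectors $z_{t,\iota}$, and vectors $b_\beta$, where $0\le t,\iota,\beta<s$. Repeat every coordinate three times, and add an all-zero first and last coordinate.

*Gadgets.* Let $R$ consist of $r=CD$ distinct letters, and call a copy of $R$ a *slot*. A *mark* replaces one letter of a slot by a letter outside $R$, and each slot has at most one mark. Every type $(i,v,b)\in[D]\times\{0,1\}^2$ has its own letter and its own position in the slot. One more position is reserved for *anchors*, which are marks with pairwise distinct letters within $Q$.

The string $Q$ has $W=O(D(s^2+r))$ slots and length $q=rW$. It contains a gadget for each type $\tau$ and a dummy gadget for each $i$. The gadgets are based at slots $p_\tau$ that are $C(s^2+r)$ slots away from each other and from the ends. The *body* of gadget $\tau=(i,v,b)$ has a mark of type $\tau$ in slot $p_\tau-2\beta$ for each $\beta$ with $b_\beta[i]=b$. Every body, including a dummy one, also has $2r$ anchors. Another $2r$ anchors lie on each side of it, separated from it by unmarked slots.

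Obtain $Q_e$ from $Q$ by moving one body by one slot for each $i$. It is the body of $(i,1,1)$ if $e[i]=1$, and the dummy body otherwise. Aligning a moved gadget with a fragment of $Q^\infty$ costs exactly $2r$. Indeed, a cheaper alignment would match an anchor in each of the three groups, and so would change its diagonal twice by at least $r$.

*The instance.* Let $P=Q^MUQ^M$, where $|U|=Mq$. The string $U$ contains a *group* $(Q_eQ^{s-1})^D$ for each $e$, and the groups are separated by $CDs$ copies of $Q$.

For $a\in A$ let $Z_a=Z_{1,a[1]}\cdots Z_{D,a[D]}$. The string $Z_{i,\alpha}$ has $s$ periods of $W$ slots. For all $\iota$ and $b$, its period $t$ has a mark of type $\tau=(i,\alpha z_{t,\iota}[i],b)$ in slot $p_\tau+2s\iota$. Its first and last letters are also marks, at two reserved positions and with letters not occurring in $P$.

For each $a$ the text contains $Q^{2M+1}\#^qZ_a\#^qQ^{2M+1}$. These parts are separated by $k+1$ letters not occurring in $P$. Let $L=Ds$, and let $f_Z$ and $f_Q$ be the numbers of marks in $Z_a$ and in $Q$. Put
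$$\zeta=f_Z+Lf_Q-2L,\qquad k=2rD^2(s^2-1)+2q+\zeta+2 .$$
Then $k=O(Dq)=s^2D^{O(1)}$ and $m=s^5D^{O(1)}$.

*Aligning $Z_a$.* Letters can match only on diagonals divisible by $r$. On such a diagonal, $Z_a$ faces between $Lf_Q-2$ and $Lf_Q+2$ marks, and at most one mark per period of $Z_a$ is matched. If $L-h$ marks are matched, the Hamming distance is therefore within $2$ of $\zeta+2h$.

At slot offset $2(s\iota+\beta)$ modulo $W$, period $t$ of $Z_{i,a[i]}$ has a matched mark, unless it faces $Q_e$ and $a[i]\,z_{t,\iota}[i]\,b_\beta[i]\,e[i]=1$. At any other offset only moved bodies can be matched, so $h\ge3$.

Suppose that the matches of an alignment change diagonal $g\ge1$ times. Let $\Gamma\ge gr$ be the cost of these changes and of the unmatched ends. They hide $O(\Gamma/r)$ marks, and at most $L+g$ marks are matched. So the cost is at least $\zeta+\Gamma-O(\Gamma/r)>\zeta+2$.

Thus every alignment of $Z_a$ with a fragment of $P$ costs at least $\zeta-2$. Cost at most $\zeta+2$ requires a single diagonal with $h\le2$.

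*Equivalence.* Given an orthogonal quadruple, place the copies of $Q_e$ opposite period $t$ of all the strings $Z_{i,a[i]}$, at offset $2(s\iota+\beta)$. The two blocks $\#^q$ absorb the offset at cost $2q$. Every other group costs $2rD^2$. The total is at most $k$.

Conversely, by its length an occurrence contains some whole $\#^qZ_a\#^q$, and this part meets at most one group. The lower bounds above add up to $k-4$. So all moved gadgets of one group $e$ meet this part, each block $\#^q$ faces at most $q+4$ letters, and $Z_a$ costs at most $\zeta+2$. The first $Q_e$ then faces a period of $Z_a$ with index between $-3$ and $s+2$. Hence, for one value of $t$, period $t$ of every $Z_{i,a[i]}$ with $1<i<D$ faces $Q_e$. Since $h\le2$ and the coordinates are tripled, the quadruple is orthogonal.

*Compression.* The text is a concatenation of $O(D|A|)$ copies of $2D+3$ strings: the $Z_{i,\alpha}$, the two flanks with their blocks $\#^q$, and the separator. Give each of these strings its own first letter, and give every copy a fresh last letter. This does not affect the argument.

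Before the text, list the proper prefixes of the separator by increasing length. Then list those of the other strings, with separators in between. The prefixes are too short to contain an occurrence. The greedy LZ78 parsing now uses one codeword per prefix or copy. So $n=O(m+D|A|)$, and the parsing can be written down directly.

Let $|A|$ be a sufficiently large power of $s$. An algorithm as in the theorem would solve the instance in $|A|s^{5-2\varepsilon}D^{O(1)}$ time, while the product of the sizes is $|A|s^5$.

*Mismatches.* Drop the vectors $e$, the anchors, and the marks of types $(i,1,1)$ in $Q$. Keep only $t=0$, so that $Z_a$ has $D$ periods. Use the pattern $R^WQ^{D+2}R^W$, with $f_P$ marks, and the text parts $R^{3W}Z_aR^{3W}$. Put $k=f_P+f_Z-2D=sD^{O(1)}$.

An occurrence must cover some $Z_a$ and match a mark in each of its periods. This is possible exactly when some $a,z_{0,\iota},b_\beta$ are orthogonal. The product of the sizes is now $|A|s^2$, which gives the exponent $2$. ∎

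## 9 Conclusions

Under SETH, the cost per codeword of approximate matching in LZ78-compressed texts is $k^{5/2}$ for errors and $k^2$ for mismatches, up to subpolynomial factors. Our algorithm depends on a library of near-linear total length, which a general grammar does not provide. Is the same bound possible for all grammar-compressed texts? Can it be achieved deterministically, or in $O(n+m)$ space as in [8]?
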